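\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\vol}{vol}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\numberwithin{equation}{section}

\title[Calabi-Yau pairs and spectral variance]{Calabi-Yau pairs and Hertling's variance conjecture for non-degenerate surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hertling conjectured that the variance of the spectrum of an isolated hypersurface singularity is at most one twelfth of its width.
This is known in two variables and has recently been disproved in four.
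We prove it for all Newton non-degenerate singularities in three variables, and show that among them equality characterizes the semi-weighted homogeneous ones.
We also give a formula, valid for every isolated surface singularity in $\C^3$, which expresses the variance through Calabi-Yau pairs carried by the exceptional divisors of a resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectrum of a germ $f:(\C^n,0)\to(\C,0)$ with an isolated critical point was defined by Steenbrink \cite{st}.
It consists of rational numbers $0<\alpha_1\leqslant\cdots\leqslant\alpha_\mu<n$, symmetric about $n/2$, where $\mu$ is the Milnor number.
Put
\begin{equation}
\delta(f)=\frac{\mu(\alpha_\mu-\alpha_1)}{12}-\sum_{j=1}^{\mu}\Big(\alpha_j-\frac n2\Big)^2 .
\end{equation}
Hertling \cite{he} proved that $\delta(f)=0$ for weighted homogeneous $f$ (see also Dimca \cite{di}), and proposed the following.

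\begin{conj}\label{conj}
Every germ with an isolated critical point satisfies $\delta(f)\geqslant 0$.
\end{conj}

For $n=2$, M.~Saito \cite{sa2} treated irreducible curves.
Br\'elivet treated Newton non-degenerate curves \cite{br1} and then all curves \cite{br2}.
The hyperbolic singularities $T_{pqr}$ are covered by \cite{bh}.
Eriksson and Freixas i Montplet \cite{ef2} found that the variance enters the asymptotics of the BCOV invariant of degenerating Calabi-Yau manifolds.

A counterexample with $n=4$ has recently appeared \cite{cex,geo}.
Adding squares of new variables does not change $\delta$, so the conjecture fails for every $n\geqslant4$.
The case of surfaces, $n=3$, is the one that remains.
As far as we know, it was open even for Newton non-degenerate germs.
We settle it for this class.

\begin{thm}\label{thm-main}
Let $f:(\C^3,0)\to(\C,0)$ have an isolated critical point and be Newton non-degenerate in some system of coordinates. Then $\delta(f)\geqslant0$.
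Equality holds if and only if $f$ is right equivalent to a semi-weighted homogeneous germ.
\end{thm}

We do not prove Conjecture \ref{conj} for degenerate surface singularities.
Theorem \ref{thm-var} below applies to them, but our positivity argument uses the Newton polyhedron.

One form of our variance formula uses weights from the work of Y.~Zhang \cite{z}.
He extended the BCOV invariant to manifolds equipped with a meromorphic pluricanonical form, by summing over the strata of its divisor with weights chosen so that blow-ups can be controlled.
We attach such a form to each exceptional divisor of a resolution of $f$, and find that the same weights compute the variance.
No analytic torsion is needed in the proofs.

\medskip
\noindent\textbf{Calabi-Yau pairs.}
Let $\gamma$ be a meromorphic section of $K_S^d$ on a compact K\"ahler manifold $S$, whose divisor $\sum m_jD_j$ has simple normal crossing support.
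In \cite{z}, $(S,\gamma)$ is called a $d$-Calabi-Yau pair if $m_j\neq-d$ for all $j$.
Its weighted Euler characteristic is
\begin{equation}\label{eq-chid}
\chi_d(S,\gamma)=\sum_J\chi(D_J)\prod_{j\in J}\frac{-m_j}{m_j+d}
=\sum_J\chi(D_J^\circ)\prod_{j\in J}\frac{d}{m_j+d},
\end{equation}
where $D_J=\bigcap_{j\in J}D_j$ and $D_J^\circ=D_J\setminus\bigcup_{j\notin J}D_j$.

From now on $n=3$.
Let $\pi:Y\to X$ be a projective log resolution of $f$ over a small ball $X$, which is an isomorphism over $X\setminus\{0\}$. Write
\[
D=\operatorname{div}(f\circ\pi)=\sum_{i\geqslant0}N_iE_i,\qquad K_Y=\sum_{i\geqslant 0}(\nu_i-1)E_i,\qquad \lambda_i=\nu_i/N_i,
\]
where $E_0$ is the strict transform of $\{f=0\}$. Thus $N_0=\nu_0=1$.
We call $\lambda_i$ the \emph{level} of $E_i$.
For a non-empty set of indices $J\neq\{0\}$, put $\chi_J=\chi(E_J^\circ)$ and $N_J=\gcd(N_j:j\in J)$.

For $i\geqslant1$, the form $\pi^*\big(f^{-\nu_i}(dx\wedge dy\wedge dz)^{N_i}\big)$ has a pole of order $N_i$ along $E_i$.
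Its residue is a meromorphic section $\gamma_i$ of $K_{E_i}^{d}$, with $d=N_i$.
The multiplicity $m_j$ of $\gamma_i$ along $E_i\cap E_j$ satisfies
\[
m_j+d=N_iN_j(\lambda_j-\lambda_i).
\]
So $(E_i,\gamma_i)$ is a Calabi-Yau pair when no divisor meeting $E_i$ has the same level as $E_i$. In that case we define
\begin{equation}\label{eq-mui}
\mu_i=\frac1{N_i}\sum_{J\ni i}\Big(N_J^2-\frac1{\lambda_i}\Big)\chi_J\prod_{j\in J\setminus\{i\}}\frac{1}{N_j(\lambda_j-\lambda_i)} .
\end{equation}
The part of \eqref{eq-mui} containing $1/\lambda_i$ is $-\chi_d(E_i,\gamma_i)/\nu_i$.
The other part is $1/N_i$ times the sum \eqref{eq-chid} with each stratum counted $N_J^2$ times.

\medskip
\noindent\textbf{Variance formula.}
For $t\in\R$, put
\begin{equation}\label{eq-Delta}
\Delta(t)=t+\sum_{i\geqslant1}\Big(\nu_i-tN_i-\frac1{N_i}\Big)\chi_i-\sum_{0\leqslant i<j}\frac{N_{ij}^2}{N_iN_j}\chi_{ij}.
\end{equation}

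\begin{thm}\label{thm-var}
For every $f:(\C^3,0)\to(\C,0)$ with an isolated critical point and every $t\in\R$,
\begin{equation}\label{eq-var}
6\,\delta(f)=\Delta(t)+\mu\,(t-\alpha_1).
\end{equation}
If divisors that meet have distinct levels, then
\begin{equation}\label{eq-moment}
\sum_{i\geqslant1}\mu_i=\mu,\qquad \Delta(t)=\sum_{i\geqslant1}(\lambda_i-t)\,\mu_i .
\end{equation}
\end{thm}

Conjecture \ref{conj} therefore says that the mean level of the pairs $(E_i,\gamma_i)$, taken with the masses $\mu_i$, is at least $\alpha_1$.
When $\alpha_1<1$, the number $\alpha_1$ is the lowest level.
The difficulty is that the masses are sums with signs.

Sums of the type \eqref{eq-mui} also occur as residues of topological zeta functions \cite{dl} and as principal value integrals \cite{ve}.
Fu and Zhang \cite{fz} interpreted the weights \eqref{eq-chid} through motivic integration.
The Riemann-Roch computation behind \eqref{eq-var} is a local relative of the formula of Eriksson, Freixas i Montplet and Mourougane \cite{efm} for the singularity of the BCOV invariant on a normal crossing model.
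Logarithmic Riemann-Roch is also applied to the variance in \cite{geo}, and we claim no priority for that idea.
The main new ingredient here is the positivity argument of \S\ref{sec-pos}.

\medskip
\noindent\textbf{Positivity.}
The proof of Theorem \ref{thm-main} has three parts.
\begin{itemize}
\item[-] By \eqref{eq-var}, $\Delta$ is unchanged by blow-ups. We evaluate it on a toric resolution, where the auxiliary divisors cancel. This gives a three-dimensional counterpart of Br\'elivet's formula \cite{br1}.
\item[-] As in \eqref{eq-moment}, we give each double curve the weight $1/(\lambda_j-\lambda_i)$. The result is an integral, over $s$, of the mass lying above level $s$.
\item[-] The negative terms in this mass come from edges of the Newton boundary that end on a coordinate plane. We show that each of them is dominated by the lattice volume that must lie beyond it, together with a term coming from the coordinate axes.
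\end{itemize}

By the Thom-Sebastiani theorem, $\delta/\mu$ is additive for sums of germs in separate variables \cite{bh}.
Together with \cite{br2}, this gives the following.

\begin{cor}
Conjecture \ref{conj} holds for all Thom-Sebastiani sums of germs in at most two variables and Newton non-degenerate germs in three variables.
\end{cor}

For such a sum in $n\geqslant4$ variables with $\alpha_1>3/2$, the criterion of \cite[\S1.1]{ef2} therefore applies.
It shows that the local contribution $\kappa_f^{\mathrm{loc}}$ to the asymptotics of the BCOV invariant satisfies $(-1)^n\kappa_f^{\mathrm{loc}}>0$.

\medskip
\noindent\textbf{Notations.}
We write $\ep_1,\ep_2,\ep_3$ for the standard basis of $\R^3$, $\one=(1,1,1)$ and $|v|=\langle v,\one\rangle$.
The coordinate plane where the $k$-th coordinate vanishes is $H_k$.
The \emph{length} of a rational vector is the number $\ell\geqslant0$ for which the vector is $\ell$ times a primitive lattice vector. The length of a segment is defined accordingly.
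We write $\overline B_k(x)=B_k(\{x\})$ for the periodic Bernoulli functions, and $x_+=\max(x,0)$.

\section{Preliminaries}

\subsection{The spectrum}
We use the following known facts.
By finite determinacy, we may assume that $f$ is a polynomial.

\begin{itemize}
\item[(S1)] The spectrum is constant in families with constant Milnor number \cite{va2}. Hence $\delta(f)=0$ for semi-weighted homogeneous $f$, by \cite{he}.
\item[(S2)] The numbers $e^{2\pi \sqrt{-1}\alpha_j}$ are the eigenvalues of the monodromy. By A'Campo \cite{ac}, they are the roots of $(T-1)^{-1}\prod_{i\geqslant1}(T^{N_i}-1)^{\chi_i}$.
\item[(S3)] For $0<s<1$, the number of $\alpha_j\leqslant s$ is the colength at $0$ of the multiplier ideal $\pi_*\OO_Y(K_Y-\lfloor sD\rfloor)$ \cite{bu}. In particular $\min(\alpha_1,1)=\min_{i\geqslant0}\lambda_i$. The higher direct images of $\OO_Y(K_Y-\lfloor sD\rfloor)$ and of $\OO_Y(K_Y)$ vanish \cite[Theorem 9.4.1]{la}.
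\item[(S4)] If $\alpha_1>1$, the surface singularity is rational \cite{sa1}. Hence $f$ is right equivalent to a weighted homogeneous polynomial of type $A$, $D$ or $E$ \cite{du}.
\end{itemize}

Let $\widetilde p=\sum_j(1-\alpha_j)_+$ be the spectral genus of \cite{ef1}.

\begin{lemma}\label{lem-elem}
We have $\mu=\sum_{i\geqslant1}N_i\chi_i-1$ and
\[
6\,\delta(f)=\mu(1-\alpha_1)+1-\sum_{i\geqslant1}\frac{\chi_i}{N_i}-24\,\widetilde p .
\]
\end{lemma}

\begin{proof}
For $0<\alpha<3$,
\[
\Big(\alpha-\frac32\Big)^2=\overline B_2(\alpha)+\frac1{12}+2(1-\alpha)_++2(\alpha-2)_+ .
\]
Summing over the spectrum and using its symmetry gives
\[
6\,\delta(f)=\mu(1-\alpha_1)-6\sum_j\overline B_2(\alpha_j)-24\,\widetilde p .
\]
Since $6\sum_{k=0}^{N-1}B_2(k/N)=1/N$, (S2) gives $6\sum_j\overline B_2(\alpha_j)=\sum_i\chi_i/N_i-1$.
It also gives the value of $\mu$.
\end{proof}

\subsection{Newton polyhedra}\label{subsec-newton}
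Let $\Gamma$ be the union of the compact faces of the Newton polyhedron of $f$.
The germ is \emph{non-degenerate} if, for each face $\tau$ of $\Gamma$, the part $f_\tau$ of $f$ supported on $\tau$ has no critical point in $(\C^*)^3$.
It is \emph{convenient} if $\Gamma$ meets each axis, at a point $a_i\ep_i$.

A non-degenerate germ with an isolated critical point is right equivalent to a convenient non-degenerate one.
To see this, add $c_1x^M+c_2y^M+c_3z^M$ with $M$ large and the $c_i$ general.
Finite determinacy gives the equivalence.
A compact face of the new polyhedron either is an old face or contains some $M\ep_i$.
In the second case it is non-degenerate by Bertini's theorem.

Assume that $f$ is convenient, and put
\[
P=\{v\in\R^3:\langle v,m\rangle\geqslant1\text{ for all }m\in\Gamma\},\qquad c=\min_{v\in P}|v| .
\]
The vertices of $P$ correspond to the facets of $\Gamma$ and have positive coordinates.
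The function $\phi(m)=\min_{v\in P}\langle v,m\rangle$ is concave on $\R_{\geqslant0}^3$ and equals $1$ on $\Gamma$.

Fix a triangulation of $\Gamma$ without new vertices.
For a triangle $F$, let $v_F$ be the vertex of $P$ that equals $1$ on $F$.
The \emph{level} of $F$ is $\lambda_F=|v_F|$, so $c=\min_F\lambda_F$.
A vertex of $\Gamma$ is a \emph{boundary vertex} if it lies in a coordinate plane, and an \emph{interior vertex} otherwise.
An edge is \emph{outer} if it lies in a coordinate plane, and \emph{inner} otherwise.
An outer edge $o$ belongs to a single triangle $F(o)$.
An inner edge $e$ belongs to two triangles $F,F'$, and we denote by $\ell_e$ the length of $v_F-v_{F'}$.

For a simplex $\tau$, let $V_\tau$ be the normalized lattice volume of the convex hull of $\tau$ and $0$.
Thus $V_m$ is the length of $m$, $V_{[m,m']}$ is the length of $m\times m'$, and $V_F=|\det(m,m',m'')|$ for $F=[m,m',m'']$.
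For an edge $e=[m,m']$, put $B_e=|\det(\one,m,m')|$. Then
\begin{equation}\label{eq-div}
V_mV_{m'}\mid V_e,\qquad V_e\mid B_e,
\end{equation}
and for an inner edge,
\begin{equation}\label{eq-dual}
v_F-v_{F'}=\pm\frac{\ell_e}{V_e}\,m\times m' .
\end{equation}

\subsection{Toric resolutions}\label{subsec-toric}
Let $f$ be convenient and non-degenerate.
Choose a regular projective refinement $\Sigma$ of the normal fan of the Newton polyhedron which does not subdivide the cones $\langle\ep_j,\ep_k\rangle$.
The associated toric modification is a log resolution of $f$, and it is an isomorphism away from $0$ \cite{va1}.
Its exceptional divisors $E_w$ correspond to the primitive generators $w\neq\ep_1,\ep_2,\ep_3$ of the rays of $\Sigma$. We have
\[
N_w=\min_{m\in\Gamma}\langle w,m\rangle,\qquad \nu_w=|w| .
\]
The point $\hat w=w/N_w$ lies on the boundary of $P$, and $\lambda_w=|\hat w|$.
In particular $\min_w\lambda_w=c$.

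Let $\sigma\in\Sigma$ be a cone containing at least one such $w$.
Let $O_\sigma$ be its orbit, of dimension $r=3-\dim\sigma$, and let $\Gamma_\sigma$ be the face of $\Gamma$ on which the elements of the relative interior of $\sigma$ are minimal.
By \cite{kh},
\begin{equation}\label{eq-kh}
\chi(O_\sigma\setminus E_0)=(-1)^r\vol_r(\Gamma_\sigma),
\end{equation}
where $\vol_r$ is the normalized $r$-dimensional lattice volume.
Let $N_\sigma$ be the gcd of the $N_w$ for $w\in\sigma$.
Since $\sigma$ is regular, $N_\sigma$ is the lattice distance from $0$ to $\Gamma_\sigma$ when $\dim\Gamma_\sigma=r$. So in that case
\begin{equation}\label{eq-dist}
N_\sigma\vol_r(\Gamma_\sigma)=V_{\Gamma_\sigma},
\end{equation}
where for a facet the right side is the sum over its triangles.

\section{The variance formula}

\subsection{The spectral genus}

\begin{prop}\label{prop-genus}
We have
\[
24\,\widetilde p=\sum_{i\geqslant1}(N_i-\nu_i)\chi_i+\sum_{0\leqslant i<j}\frac{N_{ij}^2}{N_iN_j}\chi_{ij}.
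\]
\end{prop}

\begin{proof}
Extend $\pi$ to $\overline Y\to\mathbb P^3$, an isomorphism away from $0$.
For $0<s<1$, the divisor $Z=\lfloor sD\rfloor$ is exceptional.
By (S3) and Serre duality, the number $L(s)$ of $\alpha_j\leqslant s$ is
\[
L(s)=\chi(K_{\overline Y})-\chi\big(K_{\overline Y}(-Z)\big)=\int_{\overline Y}(e^Z-1)\Td(\overline Y).
\]
Moreover $\widetilde p=\int_0^1L(s)\,ds$.

For $i\geqslant1$ let $x_i\in H^2_c(Y,\Q)$ be the class of $E_i$, and put $x_0=-\sum_{i\geqslant1}N_ix_i$.
Since $D$ is principal, $x_0$ maps to the class of $E_0$ in $H^2(Y,\Q)$.
We represent $c_1=c_1(Y)$ by $-\sum(\nu_i-1)x_i$.
Every monomial of top degree that appears below contains some $x_i$, and so it can be integrated over $Y$.

We have $\int_Yc_1c_2=0$.
Indeed, let $H$ be a plane missing $0$.
Then $c_1(\overline Y)=4H+c_1$, $\int_{\overline Y} c_1(\overline Y)c_2(\overline Y)=24$ and $\int_{\overline Y} H\,c_2(\overline Y)=6$.
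Hence $L(s)=\int_Ye^Z\Td(Y)$, with $Z=-\sum_{i\geqslant0}\{sN_i\}x_i$.

Let $c_1',c_2'$ be the Chern classes of $T_Y(-\log D)$.
They are determined by $c(Y)=c'\prod_{i\geqslant0}(1+x_i)$, and
\[
c_1'=\sum_{i\geqslant1}(N_i-\nu_i)x_i .
\]
The Todd class is multiplicative, and up to degree three it involves only the first two Chern classes. Therefore
\[
L(s)=\int_Y\Big(1+\frac{c_1'}2+\frac{c_1'^2+c_2'}{12}+\frac{c_1'c_2'}{24}\Big)\prod_{i\geqslant0}\ \sum_{k\geqslant0}\overline B_k(sN_i)\frac{(-x_i)^k}{k!}.
\]
Now integrate over $s$.
The terms of odd degree in the product change sign under $s\mapsto1-s$, so they disappear.
In degree two we use
\[
\int_0^1\overline B_2(sN_i)\,ds=0,\qquad \int_0^1\overline B_1(sN_i)\overline B_1(sN_j)\,ds=\frac{N_{ij}^2}{12N_iN_j}.
\]
This gives
\[
24\,\widetilde p=\int_Yc_1'c_2'+\sum_{0\leqslant i<j}\frac{N_{ij}^2}{N_iN_j}\int_Yc_1'x_ix_j .
\]
By the logarithmic Gauss-Bonnet theorem, $\int_Yc_2'x_i=\chi_i$ for $i\geqslant1$, and $\int_Yc_1'x_ix_j=\chi_{ij}$.
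\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-var}]
Lemma \ref{lem-elem} and Proposition \ref{prop-genus} give $6\delta(f)=\Delta(\alpha_1)$.
The function $\Delta$ is affine with slope $1-\sum N_i\chi_i=-\mu$. This proves \eqref{eq-var}.

For \eqref{eq-moment}, we collect the terms belonging to a given $J$.
If $0\in J$, we may include the index $i=0$, because then $N_J^2-1/\lambda_0=0$.
Consider the sum
\[
\sum_{i\in J}\varphi(\lambda_i)\prod_{j\in J\setminus\{i\}}(\lambda_j-\lambda_i)^{-1}.
\]
For $|J|=1,2,3$ it equals $1,0,0$ if $\varphi=1$, and $\lambda_i,-1,0$ if $\varphi(\lambda)=\lambda$.
It equals $\prod_{j\in J}\lambda_j^{-1}$ if $\varphi(\lambda)=1/\lambda$.
Hence $\sum\lambda_i\mu_i=\Delta(0)$, and
\[
\sum_i\mu_i=\sum_iN_i\chi_i-\sum_J\frac{\chi_J}{\prod_{j\in J}\nu_j}.
\]
The last sum is the value at $0$ of the local topological zeta function, which is $1$ by \cite{dl}.
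\end{proof}

\subsection{Evaluation on a Newton polyhedron}
Let $f$ be convenient and non-degenerate.
For each $i$, choose a triangle $F_i$ of least level among those containing $a_i\ep_i$. Put
\begin{equation}\label{eq-nF}
n_F=V_F-\sum_{o\subset F}V_o+\sum_{i\,:\,F_i=F}a_i ,
\end{equation}
where $o$ runs over the outer edges.
For an inner edge $e=[m,m']$ with $m$ a boundary vertex, put
\[
h(m,e)=\min\{m'_k: m_k=0\}\geqslant1 .
\]
Finally, for an inner edge $e$, put
\[
K_e=V_e^2-\sum_{m}V_m^2\,h(m,e),
\]
where $m$ runs over the endpoints of $e$ that are boundary vertices.

\begin{prop}\label{prop-poly}
We have
\begin{equation}\label{eq-poly}
\Delta(c)=\sum_Fn_F(\lambda_F-c)+\sum_{e\ \mathrm{inner}}\frac{\ell_eK_e}{V_e}+c-\sum_{i=1}^3\frac1{a_i}.
\end{equation}
\end{prop}

\begin{proof}
We evaluate \eqref{eq-Delta} on the resolution of \S\ref{subsec-toric}.
For an outer edge $o\subset H_k$, let $w(o)$ be the generator adjacent to $\ep_k$ in the normal cone of $o$.
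For $\{i,j,k\}=\{1,2,3\}$, let $w(i)$ be the generator with $\langle w(i),\ep_j,\ep_k\rangle\in\Sigma$.
Then $N_{w(i)}=a_i$.

\smallskip
\noindent\textbf{Step 1.} The terms attached to one exceptional divisor.

The set $E_w\setminus\bigcup_{w'\neq w}E_{w'}$ is the union of the orbits of the cones of the form $\langle w\rangle$, $\langle w,\ep_k\rangle$ and $\langle w,\ep_j,\ep_k\rangle$.
Its Euler characteristic $\chi_w+\chi_{0w}$ is the number of cones of the last form. Thus
\[
-\sum_w\frac{\chi_w+\chi_{0w}}{N_w}=-\sum_i\frac1{a_i}.
\]
By \eqref{eq-kh} and \eqref{eq-dist},
\begin{equation}\label{eq-s1}
\sum_w(\nu_w-cN_w)\chi_w=\sum_FV_F(\lambda_F-c)-\sum_oV_o(\lambda_{w(o)}-c)+\sum_ia_i(\lambda_{w(i)}-c).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} The terms attached to two exceptional divisors.

If $\langle w,w'\rangle\in\Sigma$, the segment $[\hat w,\hat w']$ has length $N_{ww'}/(N_wN_{w'})$.
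The stratum $E_{ww'}^\circ$ is made of the orbit of $\langle w,w'\rangle$, with $E_0$ removed, and of the points given by the cones $\langle w,w',\ep_k\rangle$.

The orbit contributes only if $[\hat w,\hat w']$ lies on the edge of $P$ dual to an edge $e$ of $\Gamma$.
By \eqref{eq-kh} and \eqref{eq-dist}, its contribution to $\Delta(c)$ is then $V_e$ times the length of the segment.
The edge of $P$ dual to an outer edge $o\subset H_k$ is $v_{F(o)}+\R_{\geqslant0}\ep_k$.
So these orbits contribute in total
\begin{equation}\label{eq-s2}
\sum_{e\ \mathrm{inner}}V_e\ell_e+\sum_oV_o(\lambda_{w(o)}-\lambda_{F(o)}).
\end{equation}

A cone $\langle w,w',\ep_k\rangle$ determines a vertex $m\in H_k$ of $\Gamma$, with $V_m=N_{ww'}$.
It contributes $-V_m$ times the length of $[\hat w,\hat w']$.
Since the cone is regular, this length is unchanged by the projection $\mathrm{pr}_k$ along $\ep_k$.
For fixed $k$, the projected segments form the part of the boundary of $\mathrm{pr}_kP$ between $\mathrm{pr}_k\hat w(i)$ and $\mathrm{pr}_k\hat w(j)$.

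Let $m^*$ be the face of $P$ dual to $m$.
A boundary vertex $m\in H_k$ not on an axis thus contributes $-V_m\ell_m$, where $\ell_m$ is the length of $\mathrm{pr}_km^*$.
The vertex $m=a_i\ep_i$ contributes, for its two planes together,
\begin{equation}\label{eq-s3}
-a_i\big(\lambda_{w(i)}-|p_i|\big),
\end{equation}
where $p_i$ is the coordinatewise minimum of $m^*$.
In the sum of \eqref{eq-s1}, \eqref{eq-s2} and \eqref{eq-s3}, the levels $\lambda_{w(o)}$ and $\lambda_{w(i)}$ cancel. We obtain
\begin{multline*}
\Delta(c)=\sum_FV_F(\lambda_F-c)-\sum_oV_o(\lambda_{F(o)}-c)+\sum_{e\ \mathrm{inner}}V_e\ell_e\\
-\sum_mV_m\ell_m+\sum_ia_i(|p_i|-c)+c-\sum_i\frac1{a_i}.
\end{multline*}

\smallskip
\noindent\textbf{Step 3.} Distribution of the vertex terms over the edges.

Let $m\in H_k$ be a vertex not on an axis.
The bounded edges of $m^*$ project bijectively onto $\mathrm{pr}_km^*$.
The vector $\mathrm{pr}_k(m\times m')$ has length $V_mm_k'$.
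So \eqref{eq-dual} gives
\[
V_m\ell_m=\sum_{e\ni m}\ell_eV_m^2h(m,e)/V_e ,
\]
the sum being over inner edges.

Now let $m=a_i\ep_i$.
Along the edge of $m^*$ dual to $e=[m,m']$, the coordinates $v_j$ and $v_k$ change in opposite directions, by $\ell_ea_im'_k/V_e$ and $\ell_ea_im'_j/V_e$.
Start at $v_{F_i}$, where $v_j+v_k$ is least, and follow the boundary of $m^*$ in either direction.
One coordinate decreases to its minimum, while $v_j+v_k$ does not decrease.
So on each edge the decrease is the smaller of the two changes. Hence
\[
a_i|p_i|=a_i\lambda_{F_i}-\sum_{e\ni m}\ell_eV_m^2h(m,e)/V_e .
\]
Substituting the last two formulas gives \eqref{eq-poly}.
\end{proof}

For example, take $f=x^p+y^q+z^r+xyz$ with $1/p+1/q+1/r<1$.
All levels equal $1$ and all $K_e$ vanish, so $6\delta(f)=1-1/p-1/q-1/r$.

\section{Positivity}\label{sec-pos}

In this section $f$ is convenient and non-degenerate.
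If $\Gamma$ is a single triangle, then $f$ is semi-weighted homogeneous and $\Delta(c)=0$.
We exclude this case.

\subsection{Decomposition by levels}

\begin{lemma}\label{lem-nF}
We have $n_F\geqslant0$.
This remains true if each $F_i$ in \eqref{eq-nF} is replaced by any triangle containing $a_i\ep_i$.
It also remains true if $a_i$ is omitted whenever an inner edge ends at $a_i\ep_i$.
\end{lemma}

\begin{proof}
Suppose that $F$ has exactly one outer edge $o\subset H_k$.
Then $V_F=m_kV_o$, where $m$ is the opposite vertex, and so $V_F\geqslant V_o$.

Suppose that $F$ has two outer edges.
They meet at some $a_i\ep_i$, and $F$ is the only triangle at this vertex.
The two edges have volumes $a_ib$ and $a_ib'$ for some positive integers $b,b'$, and $V_F=a_ibb'$.
So $n_F\geqslant a_i(b-1)(b'-1)$.
\end{proof}

Let $e$ be an edge with $B_e\neq0$.
The \emph{upper side} of $e$ is the side of the plane spanned by $e$ that does not contain $\one$.
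If $e$ is inner, let $F_e^+$ be the adjacent triangle on the upper side and $F_e^-$ the other one. Write $\lambda_e^\pm$ for their levels.
By \eqref{eq-dual} and the concavity of $\phi$,
\begin{equation}\label{eq-jump}
\lambda_e^+-\lambda_e^-=\ell_eB_e/V_e\geqslant0 .
\end{equation}
We say that $e$ \emph{crosses} $s$ if $\lambda_e^-<s<\lambda_e^+$.

For $s\geqslant c$, put
\[
\theta_i(s)=\min\{v_i:v\in P,\ |v|\leqslant s\}.
\]
This function is convex and non-increasing. It is affine between consecutive levels and equals $1/a_i$ for large $s$.
If $s>c$ is not a level, put $\rho_i(s)=-\theta_i'(s)\geqslant0$.

By \eqref{eq-jump}, we have $\ell_eK_e/V_e=(\lambda_e^+-\lambda_e^-)K_e/B_e$.
This is the polyhedral form of the passage from \eqref{eq-Delta} to \eqref{eq-moment}.
It turns \eqref{eq-poly} into
\begin{equation}\label{eq-levels}
\Delta(c)=G+\int_c^\infty g(s)\,ds,
\end{equation}
where
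\begin{align*}
G&=c-\sum_i\theta_i(c)+\sum_{e\ \mathrm{inner},\ B_e=0}\frac{\ell_eK_e}{V_e},\\
g(s)&=\sum_{\lambda_F>s}n_F+\sum_{e\text{ crosses }s}\frac{K_e}{B_e}+\sum_i\rho_i(s).
\end{align*}
The term $G$ accounts for the double curves along which the Calabi-Yau pairs would have multiplicity $-d$.

A \emph{chord} is an inner edge whose endpoints are both boundary vertices.

\begin{prop}\label{prop-G}
We have $G\geqslant0$.
If $G=0$ and $c\leqslant1$, then $P$ has only one point with $|v|=c$.
\end{prop}

\begin{proof}
We have $c\geqslant\sum\theta_i(c)$, with strict inequality if $P$ has two points with $|v|=c$.

Let $e=[m,m']$ be an inner edge with $B_e=0$, and write $\one=tm+t'm'$.
If $m$ is a boundary vertex, then $h(m,e)=1/t'$ and $m\times m'=h(m,e)\,m\times\one$.
The vector $m\times\one$ has length $V_m$, so $V_e=h(m,e)V_m$.
Therefore $K_e/V_e=V_e-\sum V_m$, the sum being over the boundary endpoints of $e$.
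By \eqref{eq-div}, this is at least $0$ if $e$ is not a chord, and at least $-1$ if $e$ is a chord.

If $e$ is a chord, then $t,t'>0$, so the diagonal $\R\one$ meets the interior of $e$.
There is at most one such edge, and both adjacent triangles have level $c$.
The primitive vector $u=m\times m'/V_e$ has $|u|=0$. So \eqref{eq-dual} gives
\[
c-\sum_i\theta_i(c)\geqslant\ell_e\max_i|u_i|\geqslant\ell_e .
\]
Hence $G\geqslant0$.

Suppose that $G=0$ and that $P$ has two points with $|v|=c$.
Then such a chord exists, with $\ell_e>0$, $\max|u_i|=1$ and $V_e-V_m-V_{m'}=-1$.
After permuting the coordinates, $u=(1,0,-1)$, and the endpoints are $(0,b,0)$ and $(b',0,b')$.
The condition $bb'-b-b'=-1$ forces $b=1$ or $b'=1$.
Then $c=\phi(\one)=1/b+1/b'>1$.
\end{proof}

For the rest of the argument, fix $s>c$ which is not a level.
For an inner edge $e$ with $B_e\neq0$ and a boundary endpoint $m$, put
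\[
\psi(m,e)=\frac{V_m^2\,\big(h(m,e)-1\big)}{B_e}\geqslant0 .
\]
For a chord $e=[m,m']$ with $B_e\neq0$, put
\[
\Psi(e)=\psi(m,e)+\psi(m',e)+\frac{\iota_e}{B_e},
\]
where $\iota_e=1$ if $\min(V_m,V_{m'})=1$, and $\iota_e=0$ otherwise.
By \eqref{eq-div}, for an inner edge with $B_e\neq0$,
\begin{equation}\label{eq-Kbound}
\frac{K_e}{B_e}\geqslant
\begin{cases}
0&\text{if $e$ has no boundary endpoint},\\
-\psi(m,e)&\text{if $m$ is its only boundary endpoint},\\
-\Psi(e)&\text{if $e$ is a chord}.
\end{cases}
\end{equation}

\subsection{Chords}
A chord $e$ with $B_e\neq0$ cuts $\Gamma$ into two parts.
Let $U_e$ be the set of triangles on its upper side.
Let $I_e$ be the set of $i$ such that $a_i\ep_i$ lies strictly on its upper side.

\begin{lemma}\label{lem-chord}
Suppose that $s<\lambda_e^+$. Then every triangle in $U_e$ has level greater than $s$, and
\begin{equation}\label{eq-chord}
\sum_{F\in U_e}n_F+\sum_{i\in I_e}\rho_i(s)\geqslant\Psi(e).
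\end{equation}
If equality holds, then after permuting the coordinates we have $I_e=\{1\}$, $e=[(a,1,0),(a',0,b')]$ and $\rho_1(s)=b'/B_e$.
\end{lemma}

\begin{proof}
Take a general point $x$ of a triangle $F\in U_e$.
The function $t\mapsto\phi(x+t\one)$ is concave, and its slope at $t=0$ is $\lambda_F$.
The half-line $x+t\one$ passes through the cone over $e$, and just before it does so the slope is $\lambda_e^+$.
Hence $\lambda_F\geqslant\lambda_e^+>s$.

Since $e$ does not lie in a coordinate plane, each side of $e$ strictly contains at least one of the points $a_i\ep_i$.
After permuting the coordinates, we may write $e=[m,m']$ with
\[
m=(a,b,0),\qquad m'=(a',0,b'),\qquad b,b'\geqslant1,
\]
and one of the following holds, where $B=B_e$:
\begin{itemize}
\item[(A)] $I_e=\{1\}$, $a,a'\geqslant0$ and $B=ab'+a'b-bb'$;
\item[(B)] $I_e=\{2,3\}$, $a,a'\geqslant1$ and $B=bb'-ab'-a'b$.
\end{itemize}
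Put $p=V_m$, $q=V_{m'}$ and $n(U)=\sum_{F\in U_e}n_F$.

\smallskip
\noindent\textbf{Step 1.} A lower bound for the $\rho_i$.

Suppose that $\ep_i+\rho\one=tm+t'm'$ with $\rho,t,t'>0$.
Then $v_i+\rho|v|\geqslant t+t'$ on $P$, with equality at $v_{F_e^+}$.
So $\theta_i$ lies above a line of slope $-\rho$ and touches it at $\lambda_e^+$.
By convexity, $\rho_i(s)\geqslant\rho$.

In case (A) we have $B\ep_1+bb'\one=b'm+bm'$.
In case (B) we have $B\ep_2+ab'\one=(b'-a')m+am'$ with $b'>a'$, and there is a symmetric identity for $\ep_3$. Therefore
\begin{equation}\label{eq-R}
\sum_{i\in I_e}\rho_i(s)\geqslant\frac RB,\qquad
R=\begin{cases}bb'&\text{in case (A)},\\ ab'+a'b&\text{in case (B)}.\end{cases}
\end{equation}

\smallskip
\noindent\textbf{Step 2.} A lower bound for $n(U)$.

For each $i\in I_e$, we may move the term $a_i$ of \eqref{eq-nF} to any triangle containing $a_i\ep_i$, since all these triangles lie in $U_e$.
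We omit the terms $a_i$ with $i\notin I_e$.
Let $n_F'$ be the resulting numbers for $F\in U_e$.
Then $n(U)\geqslant\sum n'_F$, and $n_F'\geqslant0$ by Lemma \ref{lem-nF}.

The projection along $\ep_i$ is injective on $\Gamma$, and we have three identities:
\begin{itemize}
\item[-] $V_Fv_{F,i}$ is the normalized area of the projection of $F$;
\item[-] for an outer edge $o\subset H_k$ with $k\neq i$, $V_ov_{F(o),i}$ is the length of the projection of $o$;
\item[-] $a_iv_{F,i}=1$ if $a_i\ep_i\in F$.
\end{itemize}

In case (A), the projection of $U_e$ along $\ep_1$ is the triangle with vertices $(0,0)$, $(b,0)$ and $(0,b')$. Hence
\[
\sum_{F\in U_e}v_{F,1}\,n_F'=(b-1)(b'-1).
\]
An interior point of $F\in U_e$ has the form $x=tm+t'm'+t''\ep_1$, with $t,t'\geqslant0$ and $t''>0$. Thus
\[
t+t'+t''v_{F,1}\leqslant\langle v_F,x\rangle=1\leqslant\langle v_{F_e^+},x\rangle=t+t'+t''v_{F_e^+,1}.
\]
It follows that $v_{F,1}\leqslant v_{F_e^+,1}\leqslant1/\max(a,a')$.
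If $b,b'\geqslant2$, then $B>0$ forces $\max(a,a')\geqslant2$.
In that case $n(U)\geqslant2(b-1)(b'-1)$, which is at least $b(b'-1)$ and at least $b'(b-1)$.

In case (B), project along $\ep_2$.
The image of $U_e$ has normalized area $ab'+\sum V_o$, where $o$ runs over the outer edges of $U_e$ in $H_2$.
Let $o_3$ be the one among them that ends at $a_3\ep_3$, and give the term $a_3$ to $F(o_3)$. Then
\[
\sum_{F\in U_e}v_{F,2}\,n_F'=ab'-a+1+\sum_{o}V_o\big(1-v_{F(o),2}\big)-a_3\big(1-v_{F(o_3),2}\big).
\]
Every triangle has a vertex outside $H_2$, so $v_{F,2}\leqslant1$.
Also $V_{o_3}\geqslant a_3$.
Hence $n(U)\geqslant a(b'-1)$. By symmetry, $n(U)\geqslant a'(b-1)$.

We have $p\leqslant b$ and $q\leqslant b'$. In case (B) we also have $p\leqslant a$ and $q\leqslant a'$.
So, unless we are in case (A) with $\min(b,b')=1$,
\begin{equation}\label{eq-nU}
n(U)\geqslant p(b'-1),\qquad n(U)\geqslant q(b-1),\qquad R>\max(b,b').
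\end{equation}

\smallskip
\noindent\textbf{Step 3.} Comparison with $\Psi(e)$.

We have $h(m,e)\leqslant b'$ and $h(m',e)\leqslant b$. By \eqref{eq-R}, it suffices to prove that
\begin{equation}\label{eq-arith}
B\,n(U)+R\geqslant p^2(b'-1)+q^2(b-1)+\iota_e .
\end{equation}
Recall from \eqref{eq-div} that $B\geqslant pq$. Assume first that \eqref{eq-nU} holds.
If $p,q\geqslant2$, the right side of \eqref{eq-arith} is at most $(p+q)\,n(U)\leqslant B\,n(U)$.
If $q=1$, it is at most $p\,n(U)+b\leqslant B\,n(U)+b$. The case $p=1$ is symmetric.
So \eqref{eq-arith} holds, and it is strict.

There remains case (A) with, say, $b=1$.
Then $p=1$, and the right side of \eqref{eq-arith} is $b'=R$.
This is the only case in which \eqref{eq-chord} can be an equality, and equality requires equality in \eqref{eq-R}.
\end{proof}

\subsection{Fans}
Let $e_0=[m,m^0]$ be an edge that crosses $s$, where $m$ is a boundary vertex and $m^0$ is an interior vertex.
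Turn around $m$, starting with the triangle $F_{e_0}^+$.
We meet successive triangles $[m,m^{j-1},m^j]$ and edges $e_j=[m,m^j]$.
Stop at the first $r\geqslant1$ for which $m^r$ is a boundary vertex.
We call these $r$ triangles the \emph{fan} of $e_0$.
Its last edge $e_r$ is an outer edge or a chord.

Project along $m$.
The octant becomes a half-plane or a quadrant, with the image of $\one$ in its interior.
The edges at $m$ become rays, and the fan turns away from the image of $\one$, towards a boundary ray lying in some $H_k$.
This has three consequences.
\begin{itemize}
\item[-] Each $B_{e_j}$ is non-zero, and $[m,m^{j-1},m^j]$ lies on the upper side of $e_{j-1}$ and not on the upper side of $e_j$. By \eqref{eq-jump}, all triangles of the fan have level greater than $s$.
\item[-] If $e_j$ is inner, then $h(m,e_j)=m^j_k$. If $e_r$ is outer, it lies in $H_k$.
\item[-] At most one edge at $m$ crosses $s$ on each side of the image of $\one$. So two different fans around $m$ have no common triangle and no common last edge.
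\end{itemize}

Put $\psi(m,e_r)=0$ if $e_r$ is outer.
The \emph{charge} of the fan on the triangle $[m,m^{j-1},m^j]$ is $\psi(m,e_{j-1})-\psi(m,e_j)$.
Thus $\psi(m,e_0)$ is the sum of the charges of the fan, plus $\psi(m,e_r)$.

\begin{lemma}\label{lem-fan}
The sum of the charges of all fans on a triangle $F$ is at most $n_F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-nF}, we may assume that $F=[m,m',m'']$ belongs to a fan around $m$.
Suppose that the fan enters $F$ through $[m,m']$ and leaves it through $[m,m'']$.
Then $m'$ is an interior vertex. Put
\[
B^-=B_{[m,m']},\qquad B^+=B_{[m,m'']},\qquad p=V_m,\qquad h'=m_k',\qquad h''=m_k''.
\]
By Cramer's rule,
\begin{equation}\label{eq-cramer}
V_F\,\one=\beta\,m+B^+m'-B^-m'',\qquad |\beta|=B_{[m',m'']}.
\end{equation}
Taking the $k$-th coordinate gives
\begin{equation}\label{eq-height}
V_F=B^+h'-B^-h''.
\end{equation}

The triangle can belong to at most one other fan.
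Such a fan turns around $m''$, enters through $[m'',m']$ and leaves through $[m'',m]$.
In that case $\beta=-\widetilde B^-$, where $\widetilde B^-=B_{[m',m'']}$.
Applying $v_F$ to \eqref{eq-cramer} then gives
\begin{equation}\label{eq-flux}
B^+-B^--\widetilde B^-=V_F\lambda_F>0 .
\end{equation}
Since $m'$ is interior, the only edge of $F$ that can be outer is $[m,m'']$.

Suppose that $[m,m'']$ is outer.
Then $h''=0$ and $V_{[m,m'']}=B^+$. So \eqref{eq-height} gives $n_F\geqslant B^+(h'-1)$.
The charge of the first fan is $p^2(h'-1)/B^-\leqslant p(h'-1)$.
Since $p\leqslant B^+$, we are done if there is only one fan.
If there are two, they end on the same plane $H_k$.
Their total charge is then at most $(B^-+\widetilde B^-)(h'-1)$, and \eqref{eq-flux} applies.

Suppose that $[m,m'']$ is inner. Then $n_F\geqslant V_F$.
By \eqref{eq-height}, the charge of the first fan is
\begin{equation}\label{eq-charge}
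\frac{p^2\,(V_F+B^--B^+)}{B^-B^+}.
\end{equation}
The numbers $A=V_F/p$, $u=B^-/p$ and $u'=B^+/p$ are positive integers, and
\[
A(uu'-1)\geqslant uu'-1\geqslant u-u'.
\]
Hence \eqref{eq-charge} is at most $pA=V_F$, which settles the case of one fan.
If there are two, then $B^-<B^+$ and $p\leqslant B^-$. So \eqref{eq-charge} is at most $V_FB^-/B^+$.
In the same way, the second charge is at most $V_F\widetilde B^-/B^+$.
By \eqref{eq-flux}, their sum is less than $V_F$.
\end{proof}

\begin{prop}\label{prop-g}
We have $g(s)\geqslant0$.
If $g(s)=0$, then each $i$ with $\rho_i(s)>0$ lies in $I_e$ for some chord $e$ with $s<\lambda_e^+$ for which \eqref{eq-chord} is an equality.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of chords that cross $s$ or are the last edge of a fan.
Each $e\in\mathcal C$ satisfies $s<\lambda_e^+$.
A chord that ends a fan has $\lambda_e^->s$, so it does not cross $s$.
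It ends at most one fan around each of its endpoints.
By \eqref{eq-Kbound} and Lemma \ref{lem-fan},
\begin{equation}\label{eq-total}
\sum_{e\text{ crosses }s}\frac{K_e}{B_e}\geqslant-\sum_{F\text{ in some fan}}n_F-\sum_{e\in\mathcal C}\Psi(e).
\end{equation}

We claim that the sets $U_e$, for $e\in\mathcal C$, are pairwise disjoint and contain no triangle of a fan.
Let $F$ be a triangle of a fan, or a triangle $F_{e'}^-$ with $e'\in\mathcal C$.
Then $F$ is joined to a triangle of level less than $s$ by a chain of adjacent triangles that passes through no chord.
By Lemma \ref{lem-chord}, the triangle of level less than $s$ lies in no $U_e$. Hence $F$ lies in no $U_e$.

Two chords do not cross each other, and their upper sides do not contain the diagonal.
So the sets $U_e$ and $U_{e'}$ are disjoint or nested.
If $U_{e'}\subsetneq U_e$, then $F_{e'}^-\in U_e$, which we have just excluded. This proves the claim.

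The sets $I_e$ are therefore pairwise disjoint as well.
All triangles in the fans and in the sets $U_e$ have level greater than $s$.
By \eqref{eq-total} and Lemma \ref{lem-nF},
\[
g(s)\geqslant\sum_{e\in\mathcal C}\Big(\sum_{F\in U_e}n_F+\sum_{i\in I_e}\rho_i(s)-\Psi(e)\Big)+\sum_{i\notin\bigcup I_e}\rho_i(s).
\]
Both assertions now follow from Lemma \ref{lem-chord}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \S\ref{subsec-newton}, we may assume that $f$ is convenient.
By (S1), $\delta(f)=0$ if $f$ is right equivalent to a semi-weighted homogeneous germ.
By (S4), this covers the case $\alpha_1>1$. So assume that $\alpha_1\leqslant1$.

\smallskip
\noindent\textbf{Step 1.} The inequality.

By (S3), $\alpha_1=\min(c,1)\leqslant c$.
By \eqref{eq-levels} and Propositions \ref{prop-G} and \ref{prop-g}, $\Delta(c)\geqslant0$.
Theorem \ref{thm-var} gives
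\[
6\,\delta(f)=\Delta(c)+\mu(c-\alpha_1)\geqslant0 .
\]

\smallskip
\noindent\textbf{Step 2.} The lowest facet when $\delta(f)=0$.

Suppose that $\delta(f)=0$. Then $c=\alpha_1\leqslant1$, $G=0$ and $g=0$.
By Proposition \ref{prop-G}, $P$ has a single point $v^0$ with $|v^0|=c$.
Let $\Phi$ be the facet of $\Gamma$ dual to $v^0$.
We claim that for each $i$ one of the following holds:
\begin{itemize}
\item[-] $a_i\ep_i\in\Phi$;
\item[-] for some labelling $\{i,j,k\}=\{1,2,3\}$, the facet $\Phi$ has a vertex of the form $a\ep_i+\ep_j$ and a vertex in $H_j$.
\end{itemize}

Suppose that $a_i\ep_i\notin\Phi$. Then $\theta_i(c)=v_i^0>1/a_i$.
Choose $s$ between $c$ and the next level. Then $\rho_i(s)>0$.
By Proposition \ref{prop-g} and Lemma \ref{lem-chord}, after permuting the coordinates we have $i=1$, and there is a chord $e=[m,m']$ with
\[
m=(a,1,0),\qquad m'=(a',0,b'),\qquad s<\lambda_e^+,\qquad \rho_1(s)=b'/B_e .
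\]
Consider the supporting line of $\theta_1$ found in Step 1 of the proof of Lemma \ref{lem-chord}.
It has slope $-b'/B_e$ and touches $\theta_1$ at $\lambda_e^+$.
The function $\theta_1$ is convex and has this same slope on $[c,s]$.
So it agrees with the line on $[c,\lambda_e^+]$.
At $c$, this says that
\[
b'\langle v^0,m\rangle+\langle v^0,m'\rangle=b'+1 .
\]
Hence $m,m'\in\Phi$, which proves the claim.

\smallskip
\noindent\textbf{Step 3.} The principal part has an isolated critical point.

By non-degeneracy, the weighted homogeneous polynomial $f_\Phi$ has no critical point in $(\C^*)^3$.
By Step 2, $\Phi$ meets every coordinate plane.
Non-degeneracy of the faces $\Phi\cap H_k$ then excludes critical points with exactly one zero coordinate.
Again by Step 2, for each axis some partial derivative of $f_\Phi$ restricts to a non-zero monomial on that axis.
So the origin is the only critical point of $f_\Phi$, and $f$ is semi-weighted homogeneous with weights $v^0$.
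\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem{br1} T. Br\'elivet, \emph{Variance of the spectral numbers and Newton polygons}, Bull. Sci. Math. \textbf{126} (2002), 333--342.

\bibitem{br2} T. Br\'elivet, \emph{The Hertling conjecture in dimension 2}, arXiv:math/0405489.

\bibitem{bh} T. Br\'elivet and C. Hertling, \emph{Bernoulli moments of spectral numbers and Hodge numbers}, J. Singul. \textbf{20} (2020); arXiv:math/0405501.

\bibitem{bu} N. Budur, \emph{On Hodge spectrum and multiplier ideals}, Math. Ann. \textbf{327} (2003), 257--270.

\bibitem{dl} J. Denef and F. Loeser, \emph{Caract\'eristiques d'Euler-Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem{di} A. Dimca, \emph{Monodromy and Hodge theory of regular functions}, in: New Developments in Singularity Theory, Kluwer, 2001, 257--278.

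\bibitem{du} A. Durfee, \emph{Fifteen characterizations of rational double points and simple critical points}, Enseign. Math. \textbf{25} (1979), 131--163.

\bibitem{ef1} D. Eriksson and G. Freixas i Montplet, \emph{The spectral genus of an isolated hypersurface singularity and its relation to the Milnor number and analytic torsion}, Doc. Math., DOI 10.4171/DM/1013; arXiv:2405.03450.

\bibitem{ef2} D. Eriksson and G. Freixas i Montplet, \emph{Spectrum of singularities, analytic torsion and Calabi--Yau degenerations}, arXiv:2609.12849.

\bibitem{efm} D. Eriksson, G. Freixas i Montplet and C. Mourougane, \emph{BCOV invariants of Calabi--Yau manifolds and degenerations of Hodge structures}, Duke Math. J. \textbf{170} (2021), 379--454.

\bibitem{fz} L. Fu and Y. Zhang, \emph{Motivic integration and the birational invariance of BCOV invariants}, arXiv:2007.04835.

\bibitem{he} C. Hertling, \emph{Frobenius manifolds and variance of the spectral numbers}, in: New Developments in Singularity Theory, Kluwer, 2001, 235--255.

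\bibitem{kh} A. G. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. \textbf{12} (1978), 38--46.

\bibitem{la} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{sa1} M. Saito, \emph{On the exponents and the geometric genus of an isolated hypersurface singularity}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 465--472.

\bibitem{sa2} M. Saito, \emph{Exponents of an irreducible plane curve singularity}, arXiv:math/0009133.

\bibitem{st} J. H. M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem{va1} A. N. Varchenko, \emph{Zeta-function of monodromy and Newton's diagram}, Invent. Math. \textbf{37} (1976), 253--262.

\bibitem{va2} A. N. Varchenko, \emph{The complex exponent of a singularity does not change along strata $\mu=\mathrm{const}$}, Funct. Anal. Appl. \textbf{16} (1982), 1--9.

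\bibitem{ve} W. Veys, \emph{Vanishing of principal value integrals on surfaces}, J. Reine Angew. Math. \textbf{598} (2006), 139--158.

\bibitem{z} Y. Zhang, \emph{BCOV invariant and blow-up}, arXiv:2003.03805.

\bibitem{cex} \emph{A counterexample to Hertling's variance conjecture}, preprint, arXiv:2612.09166.

\bibitem{geo} \emph{The geometry of spectral variance}, preprint, arXiv:2612.15244.

\end{thebibliography}

\end{document}
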